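\documentclass[11pt,leqno,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\A}{\mathcal A}
\newcommand{\G}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\T}{\mathcal T}
\newcommand{\V}{\mathcal V}
\newcommand{\Z}{\mathcal Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\1}{\mathbf 1}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\bfc}{\boldsymbol c}
\newcommand{\eps}{\varepsilon}
\newcommand{\sset}{\smallsetminus}
\newcommand{\ang}[1]{\langle#1\rangle}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Cov}{Cov}
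\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\cp}{cap}

\title{\bf An asymptotic formula for small G\'al sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\footnotetext{2020 Mathematics Subject Classification. Primary: 11N37. Secondary: 11N25, 60G15.\\
Key words and phrases. GCD sums, distribution of prime factors, Ornstein--Uhlenbeck process, log-concave measures.}

\begin{abstract}
La Bret\`eche, Munsch and Tenenbaum determined, to within a factor $(\log\log N)^3$, the minimum of $\sum_{m,n\le N}c_mc_n(m,n)/\sqrt{mn}$ over non-negative weights of total mass one. We prove that this minimum is asymptotic to a positive constant times $N^{-1}(\log N)^\eta(\log\log N)^\gamma$. Here $\eta\approx0.16656$ is their exponent and $\gamma\in\,]0.807,0.839[$ is given by a Gaussian extremal problem. The same holds for the kernel $(m,n)/(m+n)$, and for minima over sets of integers.
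\end{abstract}

\section{Introduction and statements of results}
\subsection{G\'al sums}
Write $(m,n)$ for the greatest common divisor and $\log_2=\log\log$. We study the forms
$$\V(\bfc;N):=\sum_{m,n\le N}\frac{(m,n)}{m+n}c_mc_n,\qquad
\T(\bfc;N):=\sum_{m,n\le N}\frac{(m,n)}{\sqrt{mn}}c_mc_n.$$
Let $\V_N$ and $\T_N$ be the minima of $N\V(\bfc;N)$ and $N\T(\bfc;N)$ over non-negative $\bfc$ with $\|\bfc\|_1=1$. Let $y\approx0.355304$ be the positive root of $y(1+y)\log(1+1/y)=1-y$, and set
$$\beta:=y(1+y),\qquad \eta:=\beta\log\beta-\beta+1\approx0.16656.$$
La Bret\`eche and Munsch \cite{BM} showed that both minima are $(\log N)^{\eta+o(1)}$. With Tenenbaum \cite[th.~1.1]{BMT}, they then obtained
\begin{equation}\label{old}
(\log N)^\eta\ll\V_N\le\tfrac12\T_N\ll(\log N)^\eta(\log_2N)^3.
\end{equation}
We know of no published improvement of \eqref{old}. One motivation was the logarithmic factor in Burgess' bound, which Kerr, Punch and Trudgian \cite{KPT} have since removed for initial intervals, without using G\'al sums.

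We replace \eqref{old} by asymptotic formulae.

\begin{theorem}\label{main}
There are positive constants $\gamma$, $C_1$, $C_2$ such that, as $N\to\infty$,
$$\V_N\sim C_1(\log N)^\eta(\log_2N)^\gamma,\qquad \T_N\sim C_2(\log N)^\eta(\log_2N)^\gamma.$$
\end{theorem}

The problem is akin to that of the multiplication table, whose order of magnitude was found by Ford \cite{Fo}. For the permutation analogue of the latter, Green and Sawhney \cite{GS} proved an asymptotic formula containing a periodic factor. No such factor occurs here. The reason is that the best number of prime factors for an integer depends on the position of these factors, through a functional which is equidistributed modulo one.

\subsection{Sets of integers}
For indicator weights, considered in \cite[\S7]{BMT}, the minimization is no longer a convex problem. An asymptotic formula holds nevertheless.

\begin{theorem}\label{sets}
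With the same $\gamma$ and suitable $C_3,C_4>0$, we have, as $N\to\infty$,
$$\min_E\frac{N\V(\1_E;N)}{|E|^2}\sim C_3(\log N)^\eta(\log_2N)^\gamma,\quad
\min_E\frac{N\T(\1_E;N)}{|E|^2}\sim C_4(\log N)^\eta(\log_2N)^\gamma,$$
where $E$ runs over the non-empty subsets of $\{1,\dots,N\}$.
\end{theorem}

\subsection{The exponent $\gamma$}
Put $a:=\log(1+y)$, $s:=a^{-1}\log(1/\beta)\approx2.40360$ and $\rho:=y/(1+y)\approx0.26216$. Then
\begin{equation}\label{ident}
\beta=\e^{-sa},\quad y=\e^{-(1+s)a},\quad\rho=\e^{-(2+s)a}=\e^{(y-1)/\beta},\quad \eta=1-\beta-sa\beta=2a\beta-y^2.
\end{equation}
Let $X$ be the Ornstein--Uhlenbeck process, that is, the centred Gaussian process on $\R$ with covariance $\e^{-|u-u'|}$. Let $X':=\rho X+\sqrt{1-\rho^2}X''$, where $X''$ is an independent copy of $X$. With $\theta:=s/(1+s)$, define, for a Borel set $A$ of continuous paths,
$$\Z(A):=\sup\Big\{\big(\E\,\1_A(X)F(X)^\theta\big)^{1+s}:\ F\ge0,\ \E\,F(X)F(X')\le1\Big\}.$$

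\begin{theorem}\label{expo}
There is a constant $\lambda$ such that $\Z(\{X\ge0\text{ on }[0,\ell]\})\asymp\e^{-\lambda\ell}$ for $\ell\ge1$. We have
$$\gamma=\frac{2\lambda+1}{2+s},\qquad 0.807<\gamma<0.839.$$
\end{theorem}

A few words on the method are in order. As in \cite{Fo,BMT}, we view the prime factors of an integer as a random walk subject to a barrier. Its scaling limit is described by $\Z$. Because $(1+s)\rho^2<1$, the extremal measures for $\Z$ are strongly log-concave, and we deduce that they mix exponentially fast. Fixed points in classes of convex potentials were used for the Schr\"odinger problem by Fathi, Gozlan and Prod'homme \cite{FGP}; see also Chewi and Pooladian \cite{CP}. Proving decay through exponential weights is an idea of Combes and Thomas \cite{CT}, applied to log-concave measures by Helffer and Sj\"ostrand \cite{HS}. On the arithmetic side, we reduce to a set on which the kernel has bounded row sums. There, a bounded number of gradient steps nearly solves the problem, and mixing shows that each step has a limit as $N\to\infty$.

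\section{Preliminary results on the Gaussian problem}
The letters $C$ and $c$ denote positive constants which may change from line to line. We write $\nu(f)$ for $\int f\,\dd\nu$, and put
$$\varkappa:=\rho/(1-\rho^2),\qquad \alpha:=1-s\varkappa\rho\approx0.82.$$

\subsection{Extremal functions}
The form $\E\,F(X)G(X')$ is positive semi-definite, since $X$ and $X'$ can be realized as conditionally independent and identically distributed. Suppose that $G\ge0$, $\E\,G(X)G(X')=1$ and $\e^{v(X)}=\E(G(X')|X)$. By Cauchy--Schwarz, every $F$ in the definition of $\Z$ satisfies $\E\,F\e^v\le1$. H\"older's inequality then gives, for all Borel sets $A'$,
\begin{equation}\label{dual}
\Z(A')\le\E\,\1_{A'}\e^{-sv}.
\end{equation}

A \emph{grid} is a finite set $U=\{u_1<\dots<u_n\}\subset\R$ with gaps $\Delta_i:=u_{i+1}-u_i\le1$. We equip $\R^U$ with the scalar product for which $X|_U$ is a standard Gaussian vector. With $\Delta_0=\Delta_n=\infty$, it is given by
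\begin{equation}\label{norm}
\|x\|^2=\sum_{1\le i<n}\frac{(x_{u_{i+1}}-x_{u_i})^2}{2\sinh\Delta_i}+\frac12\sum_{1\le i\le n}\Big(\tanh\frac{\Delta_{i-1}}2+\tanh\frac{\Delta_i}2\Big)x_{u_i}^2.
\end{equation}
Gradients and Hessians refer to this product. Functions on $\R$ are identified with their restrictions to $U$. Thus $x_u=\ang{\e^{-|\cdot-u|},x}$ is a linear form of norm $1$.

A \emph{weight} is a function $w>0$ on $\R$ such that $\log w$ is $\delta$-Lipschitz, where $\delta$ is a small absolute constant. Since $w(u_{i+1})/w(u_i)=1+O(\delta\Delta_i)$, formula \eqref{norm} yields
\begin{equation}\label{ims}
\ang{x,w^2x'}=\ang{wx,wx'}+O\big(\delta\|wx\|\,\|wx'\|\big).
\end{equation}
Let $\Lip_wf$ be the Lipschitz constant of $f$ for the norm $\|wx\|$, or $\|wx\|+\|wx'\|$ in the case of two variables. We omit $w$ when $w=1$.

A probability $\nu$ on $\R^U$ is \emph{strongly log-concave} if its density is $\e^{-\alpha\|x\|^2/2}$ times a log-concave function. It then satisfies the classical inequalities \cite{BL,BGL}
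\begin{equation}\label{conc}
\Var_\nu f\le\nu(\|\nabla f\|^2)/\alpha,\qquad \nu(\e^{f-\nu(f)})\le\e^{(\Lip f)^2/2\alpha}.
\end{equation}
A \emph{box} is a product in $\R^U$ of closed, possibly unbounded, intervals of positive length. We also regard it as a set of paths. The constants of this subsection depend neither on the grid nor on the box.

\begin{lemma}\label{extr}
For each box $A$, there is a unique function $v$ on $\R^U$ such that
$$G:=\1_A\e^{-(1+s)v}/\E(\1_A\e^{-sv})\quad\text{satisfies}\quad\E(G(X')|X)=\e^{v(X)}.$$
We have $\Z(A)=\E\,\1_A\e^{-sv}$. Let $\pi=\pi_A$ be the law of $(X,X')$ weighted by $G(X)G(X')$, and let $\mu=\mu_A=\1_A\e^{-sv}\PP/\Z(A)$ be its marginal. Let $\Pi(x,\cdot)$ be the conditional law of $x'$ given $x$, and put $\Pi f(x):=\int f(x,x')\Pi(x,\dd x')$. On $\R^U$, the following holds.

{\rm(i)} The measures $\mu$ and $\Pi(x,\cdot)$ are strongly log-concave. The function $v$ is smooth, its Hessian is bounded, and $\nabla v(x)=\varkappa\int(x'-\rho x)\Pi(x,\dd x')$.

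{\rm(ii)} For every weight $w$, we have $\Lip_w\Pi f\ll\Lip_wf$ and $\Cov_\pi(f,g)\ll\Lip_wf\,\Lip_{1/w}g$.

{\rm(iii)} There is an absolute $\delta_1>0$ such that, if $f$ only involves coordinates at distance at least $d$ from the support of $h\in\R^U$, then
$$\pi_{A+h}(f)-\pi_A(f)\ll\e^{-\delta_1d}\|h\|\Lip f.$$
\end{lemma}

\begin{proof}
If $v$ is a solution, then $\E\,G(X)G(X')=1$, and $F=G$ attains the bound \eqref{dual} for $A'=A$. By the case of equality in H\"older's inequality, no other $F$ does. This proves uniqueness and the formula for $\Z(A)$.

Assume for now that $A$ is compact. Let $\mathfrak V$ be the set of convex $C^1$ functions $V$ on $A$, vanishing at a given point, such that $\nabla V$ has values in $\varkappa A$, is $\varkappa^2/\alpha$-Lipschitz, and satisfies
\begin{equation}\label{mono}
\ang{\nabla V(x+h)-\nabla V(x),w^2h}\ge-\frac{\alpha\|wh\|^2}{4(1+s)}\qquad(x,\,x+h\in A)
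\end{equation}
for all weights $w$. This is a non-empty compact convex subset of $C^1(A)$.

Let $V\in\mathfrak V$ and $0\le q\le1+s$, and let $\Phi$ be $\frac12\alpha\|x\|^2+qV$ plus a linear form. Consider the probabilities $\nu\propto\1_A\e^{-\Phi}$ and $\nu_g\propto\e^g\nu$, with $g$ smooth. We claim that they have a coupling $(\xi,\xi+\zeta)$ such that
\begin{equation}\label{coupl}
\tfrac12\alpha\,\E\|w\zeta\|^2\le\E\ang{\nabla g(\xi+\zeta),w^2\zeta},\qquad\text{whence}\qquad\E\|w\zeta\|\le(2/\alpha)\Lip_{1/w}g.
\end{equation}
Indeed, $\nu$ is invariant for the diffusion $\dd\xi_u=-(\partial\Phi/\partial x_u)\,\dd t+\sqrt2\,\dd W_u$, each coordinate being reflected at the ends of its interval \cite{Ta}. Run this diffusion and the one attached to $\Phi-g$ from their invariant laws, with the same Brownian motions, and let $\zeta$ be the difference. Reflection does not increase any $|\zeta_u|$. For small $\delta$, \eqref{ims} and \eqref{mono} therefore give
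$$\tfrac12\,\dd\sum_uw(u)^2\zeta_u^2\le\big\{-\tfrac12\alpha\|w\zeta\|^2+\ang{\nabla g(\xi+\zeta),w^2\zeta}\big\}\dd t.$$
As $\zeta$ is bounded, any limit point of the time averages of the joint laws satisfies \eqref{coupl}.

Now define, with the appropriate additive constant,
$$\widetilde V(x):=\log\int_A\exp\big\{\varkappa\ang{x,x'}-\tfrac12\alpha\|x'\|^2-(1+s)V(x')\big\}\dd x'+\text{const}.$$
Its gradient is $\varkappa$ times the mean, and its Hessian $\varkappa^2$ times the covariance, of a measure $\nu$ as above. By \eqref{conc}, the Hessian lies between $0$ and $\varkappa^2/\alpha$. For $g=\varkappa\ang{h,\cdot}$ we have $\nabla\widetilde V(x+h)-\nabla\widetilde V(x)=\varkappa\E\zeta$. Moreover $\ang{h,w^2\E\zeta}\ge0$ and $\E\|w\zeta\|\ll\|wh\|$, by \eqref{coupl} and \eqref{ims}. Hence $\ang{\E\zeta,w^2h}\ge-C\delta\|wh\|^2$, and $\widetilde V\in\mathfrak V$ for small $\delta$.

Schauder's theorem provides a fixed point $V=\widetilde V$, which the integral extends to $\R^U$. The conditional density of $X'$ given $X=x$ is a constant multiple of
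$$\exp\big\{\varkappa\ang{x,x'}-\tfrac12(1+\varkappa\rho)\|x'\|^2-\tfrac12\varkappa\rho\|x\|^2\big\}.$$
Thus $v:=V-\frac12\varkappa\rho\|x\|^2+\text{const}$ is a solution, for a suitable constant. The measures $\mu$ and $\Pi(x,\cdot)$ are of the form $\nu$, with $q=s$ and $q=1+s$. This gives (i) and the first part of (ii). Applying \eqref{coupl} to $\eps g$ with $\eps\to0$, we get $\Cov_\nu(f,g)\ll\Lip_wf\Lip_{1/w}g$. The second part of (ii) follows by conditioning on $x$.

We turn to (iii), and put $l:=\ang{h,\cdot}$. Translated back to $A\times A$, the measure $\pi_{A+th}$ has density proportional to $\exp\{\varphi_t(x)+\varphi_t(x')+\varkappa\ang{x,x'}\}$, where
$$\varphi_t(x)+\tfrac12\alpha\|x\|^2+(\alpha+s\varkappa)t\,l(x)+(1+s)\log\int_A\e^{\varkappa\ang{x,x'}+\varphi_t(x')}\dd x'=0.$$
The operator $\Pi$ is compact on $C(A)$, and self-adjoint on $L^2(\mu)$ with $0\le\Pi\le1$. By the implicit function theorem and uniqueness, $\varphi_t$ is differentiable in $t$, and
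$$\dot\varphi_t=-(\alpha+s\varkappa)\{1+(1+s)\Pi\}^{-1}l=-\frac{\alpha+s\varkappa}{2+s}\sum_{k\ge0}\Big(\frac{1+s}{2+s}\Big)^k(1-\Pi)^kl,$$
the series converging in $L^2(\mu)$. We may assume that $f$ is symmetric and $\Lip f=1$. The translation alters $f$ by $O(\|h\|)$, and not at all if $d>0$. The remaining contribution to the derivative of $\pi_{A+th}(f)$ is $2\Cov_\mu(\Pi f,\dot\varphi_t)$. By \eqref{norm}, $l$ only involves coordinates within distance $1$ of the support of $h$. For $d\ge1$, choose a weight equal to $\e^{-\delta(d-1)}$ there and to $1$ at the coordinates of $f$. Then \eqref{conc} and (ii) give
$$\Cov_\mu\big((1-\Pi)^k\Pi f,l\big)\ll\|h\|\min(1,C^k\e^{-\delta d}).$$
Summation over $k$ proves (iii).

If $A$ is unbounded, apply the above to $A_n:=A\cap[-n,n]^U$. The functions $v_n$ have bounded Hessians and satisfy $\E\,\e^{v_n}\le1$ and $\E\,\1_{A_n}\e^{-sv_n}\le1$. They are therefore locally bounded, and a subsequence converges locally uniformly. Strong log-concavity provides uniform Gaussian tails, so the equation and (i)--(iii) pass to the limit.
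\end{proof}

\begin{lemma}\label{comp}
For a box $A$ and a Borel set $A'$, we have $\Z(A')\ge\mu_A(A')^{1+s}\Z(A)$. If $A'$ is also a box and $\mu_A(A'),\,\mu_{A'}(A)\ge1-\eps\ge\frac12$, then $\Z(A')=\e^{O(\eps)}\Z(A)$, and $\pi_A$, $\pi_{A'}$ differ by $O(\eps^{1/3})$ in total variation.
\end{lemma}

\begin{proof}
For the first assertion, take $F=G$. For the second, we may assume $A'\subset A$, by comparing both boxes with their intersection. The estimate for $\Z$ is then clear. Let $r:=G_{A'}/G_A$. We have $\mu_A(r)\le1$ and $\mu_A(r^\theta)=\{\Z(A')/\Z(A)\}^{1-\theta}\ge1-\eps$. So the non-negative function $\theta r+1-\theta-r^\theta$ has mean at most $\eps$, and $|r-1|\le\eps^{1/3}$ outside a set of measure $O(\eps^{1/3})$. Finally, $\pi_{A'}=r(x)r(x')\pi_A$.
\end{proof}

For a Lipschitz function $h$ on $\R$, put $[h]:=\sum_{k\in\mathbb Z}\sup_{[k,k+1]}(|h|+|h'|)$, so that $\|h\|\ll[h]$.

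\begin{lemma}\label{shift}
Let $A=\{x\ge b\}$ with $b\in[-\infty,0]^U$, and let $\bar x$ be the mean of $\mu$.

{\rm(i)} If $l$ is a linear form of norm at most $1$, involving only coordinates in an interval of length $4$, then $\mu(l)\ll1$. Consequently $\ang{\bar x,h}\ll[h]$.

{\rm(ii)} For $h\ge0$, we have $\mu(A+h)\ge\e^{-C([h]+[h]^2)}$ and $\Z(A-h)\le\e^{C([h]+[h]^2)}\Z(A)$.

{\rm(iii)} The derivative of $\log\Z(A+th)$ at $t=0$ is $-(\alpha+s\varkappa)\ang{\bar x,h}$.
\end{lemma}

\begin{proof}
Let $u_0$ be the centre of the interval, $h_0(u):=C+|u-u_0|$ and $A_0:=A-h_0$. For large $C$ we have $\PP(A_0)\ge\frac12$, so $\Z(A_0)\gg1$. The density $G^\theta\Z(A_0)^{\theta-1}$ of $\mu_{A_0}$ is then bounded in $L^{1/\theta}(\PP)$, because $\E\,G\le1$. Hence $\mu_{A_0}(l)\ll1$. A partition of unity splits $h_0$ into pieces supported in $[u_0+k-1,u_0+k+1]$, of norm $\ll1+|k|$. Add them one at a time and apply Lemma \ref{extr}(iii). This gives $\mu(l)\ll1$, and another partition of unity completes (i).

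Let $\Phi:=sv+\frac12\|x\|^2$. By Lemma \ref{extr}(i), its Hessian is bounded and $\mu(\nabla\Phi)=(\alpha+s\varkappa)\bar x$. Jensen's inequality and \eqref{conc} yield, for all $h$,
$$\Z(A)^{-1}\E\,\1_{A+h}\e^{-sv}=\mu\big(\e^{\Phi-\Phi(\cdot+h)}\big)=\exp\big\{-(\alpha+s\varkappa)\ang{\bar x,h}+O(\|h\|^2)\big\}.$$
With \eqref{dual}, this proves (ii) and bounds $\Z(A+th)/\Z(A)$ from above. The last display holds for every box, so we may exchange $A$ and $A+th$. Since $\bar x$ varies continuously by Lemma \ref{extr}(iii), we obtain (iii).
\end{proof}

\subsection{Long barriers}
Fix an integer $H\ge\max(100,7/\delta,4/\delta_1)$. Constants may henceforth depend on $H$, and $R_0$ is an integer which is large in terms of $H$. For large $\ell$, put $J:=\lfloor\e^{\ell/H}\rfloor-1$. From now on, $x_{\pm j}$ is the value of the path $x$ at $u_{\pm j}:=\mp\frac12(\ell-H\log j)$. The gaps adjacent to $u_{\pm j}$ are $\asymp1/j$. For $R_0\le R\le J+1$, let $v,G,\mu,\pi,\Pi$ be attached to
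$$A_R:=\{x:\ x_{\pm j}\ge-2j^{-1/4}\ \ (R\le j\le J)\}.$$
When $R=J+1$ there is no constraint, so that $v=0$ and $\Z(A_R)=1$.

\begin{lemma}\label{repel}
Let $R\le j_0\le J$. With $\mu$-probability $1-O(j_0^{-1/4})$, we have $x_{\pm j}\ge2j^{-1/4}$ for all $j\ge j_0$, and the path is non-negative on $[u_{j_0},u_{-j_0}]$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{shift}(ii) with $h(u)=4\e^{(2|u|-\ell)/4H}$ on this interval, decreasing to $0$ over a unit length on each side. We have $[h]\ll j_0^{-1/4}$, which gives the first property. Given the grid values, the path consists of Ornstein--Uhlenbeck bridges. Such a bridge, of duration $\ll1/j$ and with end values $\ge j^{-1/4}$, reaches $0$ with probability $\ll\e^{-c\sqrt j}$.
\end{proof}

\begin{lemma}\label{limit}
There is a constant $\lambda$ such that, for fixed $R$ and $\ell\to\infty$, we have $\Z(A_R)\sim C_R\e^{-\lambda\ell}$ with $C_R>0$. The law under $\pi$ of any finite set of coordinates $x_{\pm j},x'_{\pm j}$ converges, and the limit law of each coordinate has no atom. Uniformly in $R$, we have $\e^{-\lambda\ell}\ll\Z(A_R)\ll\e^{C(\log R)^4-\lambda\ell}$.
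\end{lemma}

\begin{proof}
Write $\Lambda(\ell):=\log\Z(A_R)$ and let $0\le t,t'\le1$. Let $A$ be the box $A_R$ with parameter $\ell+t+t'$, translated in time by $\frac12(t'-t)$. Its constraints at times $\le-\ell/4$ define a box $L_t$ independent of $t'$. Those at times $\ge\ell/4$ define a box $L'_{t'}$ independent of $t$. Divide $[-\ell/4,\ell/4]$ into $J$ equal parts, and let $L$ be defined by $x_u\ge0$ at the interior division points. Put $A':=L_t\cap L\cap L'_{t'}$.

Within distance $1$ of $[-\ell/4,\ell/4]$, both $A$ and $A'$ have gaps $\ll\e^{-\ell/2H}$ and barrier values $\ll\e^{-\ell/8H}$. The proof of Lemma \ref{repel}, with $h=C\e^{-\ell/8H}$ there, shows that under either measure the path is non-negative on $[-\ell/4,\ell/4]$ with probability $1-O(\e^{-c\ell})$. So Lemma \ref{comp} applies to $A,A'$ with $\eps\ll\e^{-c\ell}$.

On the grid of $A'$, let $h$ (resp.\ $h'$) equal $\ell$ at the points of $L_t$ (resp.\ $L'_{t'}$) and $0$ elsewhere. By \eqref{norm}, $\|h\|\,\|h'\|\ll\ell^3J$. Lemmas \ref{shift}(iii) and \ref{extr}(iii) give
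$$\log\frac{\Z(A')\Z(A'-h-h')}{\Z(A'-h)\Z(A'-h')}\ll\ell^3J\e^{-\delta_1\ell/2}\ll\e^{-c\ell}.$$
If the lowered constraints are deleted, they still hold with probability $1-O(\e^{-c\ell^2})$, by Lemma \ref{shift}(i) and \eqref{conc}. Lemma \ref{comp} now yields
$$\Lambda(\ell+t+t')=\log\Z(L_t\cap L)+\log\Z(L\cap L'_{t'})-\log\Z(L)+O(\e^{-c\ell}).$$
Thus $\Lambda(\ell+t)-\Lambda(\ell)$ changes by $O(\e^{-c\ell})$ when $\ell$ is replaced by $\ell+t'$. It therefore converges exponentially fast, uniformly in $t$. The limit is bounded and additive in $t$, hence of the form $-\lambda t$. It follows that $\Lambda(\ell)+\lambda\ell$ converges.

Let $f$ be a bounded Lipschitz function of finitely many $x_j,x_j'$ with $j>0$, and take $t=0$. Passing from $A$ to $A'$, then to $A'-h'$, then to $L_0\cap L$, changes $\pi(f)$ by $O(\e^{-c\ell})$. The last box does not depend on $t'$, so $\pi(f)$ converges. The same holds at the other end. The two ends are asymptotically independent by Lemma \ref{extr}(ii), with $w(u)=\e^{-\delta(u+\ell/2)}$. Tightness follows from Lemma \ref{shift}(i) and \eqref{conc}. The limit law of a coordinate is log-concave, and has unbounded support by Lemma \ref{shift}(ii). So it has no atom.

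Finally, let $R\le J$. Under $\mu_{A_R}$, each $x_{\pm j}$ with $j<R$ is at least $-2$ plus a centred Gaussian variable of variance at most $1$. Choose $h\ge0$ equal to $\log R$ at these points, with $[h]\ll(\log R)^2$. Then $\mu_{A_R}(A_{R_0}-h)\ge\frac12$, and so
$$\Z(A_{R_0})\le\Z(A_R)\ll\Z(A_{R_0}-h)\le\e^{C(\log R)^4}\Z(A_{R_0}).$$
This shows that $\lambda$ is independent of $R$, and proves the uniform bounds. For $R=J+1$ they are trivial.
\end{proof}

Fix $R$. A function $F(x,x')$, depending on $\ell$, is \emph{quasi-local} if, for each $\eps>0$, there is a bounded Lipschitz function $f$ of finitely many $x_{\pm j},x'_{\pm j}$, independent of $\ell$, such that $\pi(|F-f|)\le\eps$ for large $\ell$. By Lemma \ref{limit}, $\pi(F)$ then converges.

\begin{lemma}\label{quasi}
If $F$ is quasi-local, then so is $\Pi F$. For fixed real $t\ne0$, the function $\Pi\big(F\e^{itv(x')}\big)$ tends to $0$ in $L^1(\mu)$.
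\end{lemma}

\begin{proof}
We may assume that $F=f$ is as in the definition. For $w(u):=\e^{\delta(|u|-\ell/2)}$ we have $\Lip_w\Pi f\ll1$. Let $f_\ell$ be obtained from $\Pi f$ by putting $x_{\pm j}=0$ for $j>j_0$. By \eqref{norm}, \eqref{conc} and Lemma \ref{shift}(i),
$$\mu(|\Pi f-f_\ell|^2)\ll\sum_{j>j_0}j^{1-\delta H}\ll j_0^{-2}.$$
The $f_\ell$ are uniformly bounded and uniformly Lipschitz on a fixed space. Let $\pi_\infty$ be the limit law. Any locally uniform limit point $f^*$ of the $f_\ell$ satisfies $\pi_\infty((f-f^*)g)\ll\sup|g|/j_0$, for all continuous $g$ depending on finitely many $x_{\pm j}$. Any two limit points are thus within $O(1/j_0)$ in $L^1(\pi_\infty)$. So each of them approximates $\Pi f$ to within $O(1/j_0)$ for all large $\ell$. This is the first assertion.

For the second, we may assume that $F$ is a product, and then that $F=f(x')$. The operator $\Pi$ is self-adjoint. It maps bounded functions to Lipschitz ones, since $\nabla\Pi g(x)=\varkappa\Cov_{\Pi(x,\cdot)}(g,x')$. Expanding $\mu(|\Pi(f\e^{itv})|^2)$, we see that it is enough to prove
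\begin{equation}\label{osc}
\mu(g\e^{itv})\ll_t\ell^{-1/2}\qquad(\sup|g|+\Lip g\le1).
\end{equation}

Let $W$ be a large constant. Choose $n\asymp\ell$ grid points $p_k\in[-\ell/4,\ell/4]$ at mutual distances $\ge3W$. The barrier tends to $0$ there, so Lemma \ref{shift}(ii), applied to a small bump, shows that $\bar x_{p_k}\gg1$. The vectors $e_k:=(\e^{-|\cdot-p_k|}-\e^{-W})^+$ are orthogonal and bounded. By Lemma \ref{shift}(i),
$$\ang{\bar x,e_k}=\bar x_{p_k}+O(W\e^{-W})\asymp1.$$
Let $\partial_k$ denote differentiation along $e_k$. Then $\partial_kv$ has mean $\varkappa(1-\rho)\ang{\bar x,e_k}\asymp1$ and bounded variance. With $b$ denoting the barrier, put
$$\chi_k(x):=\min\Big\{1,\ \min_{|u-p_k|\le W}(x_u-b_u)/\eps\Big\},\qquad \Sigma:=\sum_k\chi_k\partial_kv.$$
By Lemma \ref{shift}(ii), $\mu(\chi_k<1)\ll W\eps$. Hence $\mu(\Sigma)\gg n$ for a small fixed $\eps$. Almost everywhere, $\nabla\chi_k$ is $0$ or $\eps^{-1}\e^{-|\cdot-u|}$ with $|u-p_k|\le W$, and the Gram matrix of these vectors has bounded norm. So $\mu(\|\nabla\Sigma\|^2)\ll n$, and $\Var_\mu\Sigma\ll n$.

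Let $\Phi:=sv+\frac12\|x\|^2$ and $D_k:=\chi_k\partial_k\Phi-\partial_k\chi_k$. Since $\chi_k$ vanishes on every face to which $e_k$ is not parallel, integration by parts gives $\mu(\chi_k\partial_k\psi)=\mu(\psi D_k)$. We have $\mu(D_k^2)\ll1$. For $k\ne k'$, the function $\chi_{k'}$ is invariant along $e_k$, so $\mu(D_kD_{k'})=\mu(\chi_k\chi_{k'}\partial_k\partial_{k'}\Phi)$. The Hessian of $\Phi$ being bounded, we get $\mu((\sum_kD_k)^2)\ll n$. Taking $\psi=g\e^{itv}$ and summing over $k$, we obtain
$$it\,\mu(\psi\Sigma)=\mu\Big(\psi\sum_kD_k\Big)-\mu\Big(\e^{itv}\sum_k\chi_k\partial_kg\Big)\ll\sqrt n.$$
As $\mu(\psi\Sigma)=\mu(\psi)\mu(\Sigma)+O(\sqrt n)$, this proves \eqref{osc}.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{sets}}
Let $N$ be large. All integers considered have their prime factors at most $N$, and $\omega(n)$ is the number of distinct prime factors of $n$. With $\lambda$ as in Lemma \ref{limit}, put
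$$T:=\beta\log_2N,\qquad\ell:=\log T,\qquad\gamma:=\frac{2\lambda+1}{2+s},\qquad Z:=\frac N{(\log N)^\eta T^\gamma}.$$

\subsection{Capacities}
Let $K(m,n)$ be either $(m,n)/\sqrt{mn}$ or $2(m,n)/(m+n)$, and let $K(\bfc)$ be its quadratic form. We have $K(dm,dn)=K(m,n)$ and
$$(m,n)/\max(m,n)\le K(m,n)\le(m,n)/\sqrt{mn}.$$
The kernels $(m,n)=\sum_{d|m,\,d|n}\varphi(d)$ and $K(m,n)/(m,n)$ are positive semi-definite. For a set $E$ of positive integers, define
$$\cp(E):=\sup_{\bfc}\frac{\|\bfc\|_1^2}{K(\bfc)},\qquad\g(E):=\sup_{\bfc}\frac{\|\bfc\|_1^2}{\sum(m,n)c_mc_n},\qquad\h(E):=\sum_{n\in E}\frac1n,$$
where $\bfc\ge0$ is finitely supported in $E$. Thus $N/\cp([1,N])$ equals $\T_N$ or $2\V_N$. Since $K$ has non-negative entries, $\cp$ is subadditive. It is invariant under dilation, and
\begin{equation}\label{cap}
\cp(E)\le|E|,\qquad\cp(E)\le\g(E)\max E.
\end{equation}
If $E_1,E_2$ are built on disjoint sets of primes, product weights show that $\g(E_1)\g(E_2)\le\g(E_1E_2)$. By Cauchy--Schwarz, every finitely supported \emph{test function} $g\ge0$ gives
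\begin{equation}\label{test}
\g(E)\le\sum_{n,n'}(n,n')g(n)g(n')\Big/\inf_{n\in E}\Big(\sum_{n'}(n,n')g(n')\Big)^2.
\end{equation}

Let $E^-:=E\cup\{n/p:n\in E,\ p\,\|\,n\}$. Suppose that $E\subset\,]P/Q,P]$, with $P,Q\ge2$, and that its elements have squarefull part at most $\sqrt P$. A classical device (see \cite[ch.~III.3]{Te}) gives
\begin{equation}\label{sieve}
\h(E)\ll\frac{\log Q}{\log P}\,\h(E^-).
\end{equation}
Indeed, this is trivial if $Q>P^{1/4}$. Otherwise $\sum_{p\|n}\log p\ge\frac14\log P$ on $E$. We then write $n=mp$ and use $\sum_{P/Qm<p\le P/m}(\log p)/p\ll\log Q$.

\subsection{Lemmas on the distribution of prime factors}
The \emph{date} of a prime $p$ is $\max(0,\beta\log_2p)$. Let $\omega(n,t)$ count the distinct prime factors of $n$ of date at most $t$. Put
$$S(n):=\omega(n)-T,\qquad B(n,t):=t-\omega(n,t)+S(n)\1_{t>T/2}.$$
For $j\le J$, let $t_j:=Tj^H/(T+j^H)$ and $\varsigma_j:=\sqrt{t_j(T-t_j)/T}\in[\frac12j^{H/2},j^{H/2}]$. The variables $\varsigma_jX(u_{j})$ and $\varsigma_jX(u_{-j})$ are jointly distributed as the values at $t_j$ and $T-t_j$ of a Brownian bridge on $[0,T]$.

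Let $R_0\le R\le J+1$. The points $t_j$, $T-t_j$ with $R\le j\le J$ cut $[0,T]$ into \emph{blocks} $I$, closed on the right, of lengths $\tau_I$. The left block ending at $t_j$ and the right block starting at $T-t_j$ have \emph{depth} $\ang I:=j$. The central block has depth $J+1$. Thus $\ang I^{H-1}\ll\tau_I\ll\ang I^H$.

Given $x=(x_{\pm j})_{R\le j\le J}$, assign the heights $\varsigma_jx_j$, $\varsigma_jx_{-j}$ to $t_j$, $T-t_j$, and the height $0$ to $0$ and $T$. Define $z_I(x)$ so that the height decreases by $z_I(x)\sqrt{\tau_I}$ across $I$. By the above, $\|x\|^2=\sum_Iz_I(x)^2$.

The \emph{type} of $n$ is $k=(k_I)$, where $k_I$ counts its distinct prime factors with date in $I$. It is equivalent to the pair $(x,S)$, where $x_j:=B(n,t_j)/\varsigma_j$ and $x_{-j}:=B(n,T-t_j)/\varsigma_j$. Indeed $k_I=\tau_I+z_I(x)\sqrt{\tau_I}$, with an extra term $S$ for the central block. The point $x$ lies in a translated lattice independent of $S$, with cells $\square_x:=\prod[x_{\pm j},x_{\pm j}+1/\varsigma_j[$.

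A type with $|S|\le2J^6$ is \emph{moderate} if $|z_I(x)|\le\ang I^4$ for all $I$. It is \emph{admissible} if moreover $x\in A_R$ and $|z_I(x)|\le2\ang I$ for all $I$. Finally, put
$$Y:=\big(\Z(A_R)/\sqrt T\big)^{1/(2+s)},\qquad Z_R:=\frac{NY^2}{(\log N)^\eta},\qquad\sigma(n)=\sigma(k):=aS+v(x)+\log Y.$$
By Lemma \ref{limit}, $Z_R\ll\e^{C(\log R)^4}Z$, and $Z_R/Z$ has a positive limit for fixed $R$. Up to and including Lemma \ref{tight}, all estimates are uniform in $R$.

\begin{lemma}\label{grad}
If $z_I(x),z_I(x')\ll\ang I$ for all $I$, then
$$\Pi z_I(x)\ll\ang I^3,\qquad v(x')-v(x)\ll\sum_I\ang I^3|z_I(x'-x)|,\qquad v(x)\ll J^5.$$
\end{lemma}

\begin{proof}
We have $x_{\pm j}\ll j^2$. Let $w(u):=\e^{-\delta d(u)}$, where $d(u)$ is the distance to the grid points involved in $z_I$. By \eqref{norm},
$$\|wx\|^2\ll\sum_jj^5\min\{1,(\ang I/j)^{\delta H}\}\ll\ang I^6.$$
The same bound holds on average under $\mu$. Since $\Lip_w\Pi z_I\ll1$ and $\mu(\Pi z_I)=\mu(z_I)\ll1$, the first estimate follows. The second follows from the formula for $\nabla v$. Lastly, $\mu(\e^{-v})\le1$ and $\mu(\e^{sv})\le1/\Z(A_R)$, while $|z_I|\le\ang I$ for all $I$ with probability at least $\frac12$. So $v\ll\ell$ at one such point, and the second estimate implies the third.
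\end{proof}

In particular, $v$ has bounded oscillation on admissible cells. Deleting a prime factor from an integer of admissible type changes $\sigma$ by $O(1)$.

For integers $k,k'\ge0$, define
$$\Gamma_\tau(k,k'):=\sum_{i\le\min(k,k')}\binom ki\frac{(\tau/\beta)^{k'-i}}{(k'-i)!}.$$
For types, put $\Gamma(k,k'):=\prod_I\Gamma_{\tau_I}(k_I,k'_I)$. If $k'$ is moderate, and $n$ is $1$ or has moderate type $k$, then
\begin{equation}\label{primes}
\sum_{n'\text{ of type }k'}\frac1{n'}\ll\Gamma(0,k'),\qquad
R^{-C}\Gamma(k,k')\le\sum_{\substack{n'\text{ of type }k'\\ n'\text{ squarefree}}}\frac{(n,n')}{n'}\ll\Gamma(k,k').
\end{equation}
Indeed, both sums factor over the blocks. In the second, we choose $i$ primes dividing $n$, with weight $1$, and $k_I'-i$ new primes $p$, with weight $1/p$. By Mertens' theorem, every factor but the first equals the corresponding $\Gamma_{\tau_I}$ times $1+O(\e^{-\ang I})$. For the first block, the upper bounds follow from $\sum1/(p-1)=\tau_I/\beta+O(1)$. For the lower bound we only keep new primes $p>\e^R$, whose reciprocals have sum $\tau_I/\beta+O(\log R)$.

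Let $p_\tau$ be the Poisson law of mean $\tau$. Let $q_\tau(k,\cdot)$ be the convolution of $p_{(1-\rho)\tau}$ with the binomial law of parameters $k,\rho$. By \eqref{ident},
\begin{equation}\label{tilt}
\begin{aligned}
\Gamma_\tau(0,k)&=\e^{(1-\eta)\tau/\beta+sa(k-\tau)}p_\tau(k),\\
\Gamma_\tau(k,k')&=y^{-k'}(1+y)^k\e^{y\tau/\beta}q_\tau(k,k')=\e^{\tau/\beta+a(k-\tau)+(1+s)a(k'-\tau)}q_\tau(k,k').
\end{aligned}
\end{equation}
For $k=\tau+z\sqrt\tau$ and $k'=\tau+z'\sqrt\tau$ with $z,z'\ll\tau^{1/20}$, Stirling's formula gives
\begin{equation}\label{stir}
p_\tau(k)=\frac{\e^{-z^2/2+O(\tau^{-1/4})}}{\sqrt{2\pi\tau}},\qquad
q_\tau(k,k')=\frac{\e^{-(z'-\rho z)^2/2(1-\rho^2)+O(\tau^{-1/4})}}{\sqrt{2\pi(1-\rho^2)\tau}}.
\end{equation}
The heights of the bridge have density $\sqrt{2\pi T}\prod_I\e^{-z_I^2/2}/\sqrt{2\pi\tau_I}$. Hence, for moderate types $k=(x,S)$, $k'=(x',S')$ and any $\xi\in\square_x$,
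\begin{equation}\label{gauss}
\begin{aligned}
\Gamma(0,k)&\sim\frac{(\log N)^{1-\eta}}{\sqrt T}\e^{saS}\int_{\square_x}F_0\,\dd\PP,\\
\Gamma(k,k')&\sim\frac{\log N}{\sqrt T}\e^{aS+(1+s)aS'}\int_{\square_{x'}}F_1(\xi,\xi')\,\PP(X'\in\dd\xi'|X=\xi).
\end{aligned}
\end{equation}
Here $F_0$ and $F_1$ are constant multiples of products over the non-central blocks. Each factor is the ratio of $p_{\tau_I}$, or $q_{\tau_I}$, to the Gaussian density in \eqref{stir} evaluated at $z_I(\xi),z_I(\xi')$. It equals $\exp O(\tau_I^{-1/4})$, so that $F_0,F_1\asymp1$. The Gaussian densities in \eqref{gauss} vary by bounded factors on the cells.

\begin{lemma}\label{upper}
The set $E$ of all integers of admissible type with $\sigma\ge\sigma_0$ satisfies $N\g(E)\le R^CZ_R\e^{-2\sigma_0}$.
\end{lemma}

\begin{proof}
Let $\overline G(x')$ be the average of $G$ over $\square_{x'}$. Take $g(n'):=\overline G(x')/n'$ when $n'$ is squarefree, of moderate type $(x',S')$, and $\omega(n')=\lceil T\rceil$. Take $g(n'):=0$ otherwise. By \eqref{primes} and \eqref{gauss}, the numerator of \eqref{test} is $\ll(\log N)^{2-\eta}/T$. For $n\in E$, Lemma \ref{grad} and \eqref{conc} show that $\Pi(x,\cdot)$ gives mass at least $\frac12$ to the moderate cells. Therefore
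$$\sum_{n'}(n,n')g(n')\ge R^{-C}\frac{\log N}{\sqrt T}\e^{aS+v(x)}\ge R^{-C}\frac{\e^{\sigma_0}\log N}{Y\sqrt T}.$$
The lemma now follows from \eqref{test}.
\end{proof}

Let $\A_R$ be the set of $n\in\,]\sqrt N,N]$ with squarefull part at most $N^{1/4}$, with $|S|\le J^6$, and such that
\begin{equation}\label{allowed}
x_{\pm j}\ge-j^{-1/4}\quad(R\le j\le J),\qquad|z_I(x)|\le\ang I\quad\text{for all }I.
\end{equation}
The elements of $\A_R^-$ have admissible types. We call $E\subset\A_R$ \emph{$\eps$-rare} if
$$|\{n\in E:\sigma(n)\le\sigma_0\}|\ll\eps Z_R\e^{s\sigma_0}\qquad(\sigma_0\in\R).$$
Splitting at the best $\sigma_0$, we then get from \eqref{cap} and Lemma \ref{upper} that
\begin{equation}\label{rarecap}
\cp(E)\ll R^C\eps^{2/(2+s)}Z_R.
\end{equation}
Put $I_j:=[t_{j-1},t_j]\cup[T-t_j,T-t_{j-1}]$ for $j\le J$, and $I_{J+1}:=[t_J,T-t_J]$.

\begin{lemma}\label{rare}
The set $\A_R$ is $1$-rare. For $M\ge1$ and $R\le j\le J+1$, the following holds within $\A_R$.

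{\rm(i)} The set of $n$ which are at most $N/M$, or have squarefull part exceeding $M$, is $M^{-1/3}$-rare.

{\rm(ii)} Let $E_j$ be the set of $n$ such that, on some component of $I_j$, either the oscillation of $B(n,\cdot)$ exceeds $j^{H/2-3/8}$ or $\sup|B(n,\cdot)|>j^{H/2+1/8}$. Then $E_j$ is $\e^{-j^{1/5}}$-rare.

{\rm(iii)} The set of $n$ such that $\inf_{I_i}B(n,\cdot)<2i^6$ for some $i>j$ is $j^{-1/4}$-rare.
\end{lemma}

\begin{proof}
By \eqref{sieve} on dyadic intervals, a subset $E$ of $\A_R\cap[1,N/M]$ satisfies $|E|\ll N\h(E^-)/(M\log N)$.

Given a type $k$, draw independently $k_I$ prime powers $p^\nu$ with $p$ in each block $I$, with probabilities proportional to $p^{-\nu}$. Let $P_k(E)$ be the probability that the primes are distinct and that the product lies in $E$. As in \eqref{primes}, the integers of type $k$ contribute $\ll\Gamma(0,k)P_k(E)$ to $\h(E)$. For admissible $k$, \eqref{gauss} reads $\Gamma(0,k)\asymp(\log N)^{1-\eta}Y^2\e^{s\sigma(k)}\mu(\square_x)$. Summing over $S$, we find, for any set $E$ of integers of admissible types,
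\begin{equation}\label{mass}
\frac N{\log N}\,\h(\{n\in E:\sigma\le\sigma_0\})\ll Z_R\e^{s\sigma_0}\sum_x\mu(\square_x)\max_SP_k(E).
\end{equation}
The last sum is at most $1$, which proves the first assertion and the first half of (i). Passing to $E^-$ preserves squarefull parts, and changes $B$ and $\sigma$ by $O(1)$. In the random model, the cube root of the product of those $p^\nu$ with $\nu\ge2$ has bounded mean. This completes (i).

For (ii), use \eqref{conc} and Lemma \ref{shift}(i). Outside cells of total measure $\ll\e^{-j^{1/5}}$, the forms $z_I$ of depth $j$ and the coordinates they involve have modulus at most $j^{1/9}$. In the random model, the number of primes in a subinterval of length $d\ge1$ of such a block is then binomial, with mean $d+O(j^{1/9}\sqrt d+j^6)$. By Bernstein's inequality, it deviates from its mean by more than $cj^{1/8}\sqrt{d+j^{H-1}}$ with probability $\ll\exp(-c'j^{1/4})$, for some $c'>0$. By monotonicity, it suffices to consider $j^{O(1)}$ subintervals. This gives (ii).

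If $n\notin E_i$ and $x_{\pm(i-1)}\ge(i-1)^{-1/4}$, then $B(n,\cdot)\ge2i^6$ on $I_i$. So (iii) follows from (ii), \eqref{mass} and Lemma \ref{repel}.
\end{proof}

\subsection{Reduction to a bounded operator}

\begin{lemma}\label{tight}
We have $\cp([1,N]\sset\A_R)\ll Z/R$.
\end{lemma}

\begin{proof}
First let $R=J+1$. The conditions on the size and on the squarefull part exclude $O(N^{7/8})$ integers. Rankin's method, with $\beta^{\omega(n)}$, gives $\h(\{S<-J^6\})\ll(\log N)^{1-\eta}\beta^{J^6}$. The test function $y^{\omega(n')}/n'$ on squarefree integers gives $\g([1,N]\cap\{S>J^6\})\ll T^2(\log N)^{-\eta}\e^{-2aJ^6}$. By \eqref{cap} and \eqref{sieve}, the case $R=J+1$ follows.

It now suffices to show that $\cp(\A_R\sset\A_{R-1})\ll Z_R\e^{-R^{1/6}}$ for $R_0<R\le J+1$. By Lemma \ref{rare} and \eqref{rarecap}, we may discard $E_R$, the integers up to $N\e^{-R}$, and those with squarefull part exceeding $\e^R$. A remaining $n$ satisfies the conditions on the $z_I$ which define $\A_{R-1}$. So it violates the first condition of \eqref{allowed} at $j=R-1$. As $n\notin E_R$, we deduce that
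$$R^{H/2-1/4}\ll-B(n,t)\le R^{H/2+1/8},$$
for some $t\in\{t_R,T-t_R\}$ if $R\le J$, or some $t\in\{t_J,T-t_J\}$ if $R=J+1$.

Fix $t$ and write $n=n_1n_2$, where $n_1$ collects the primes of date at most $t$. Since $k_I\ll\tau_I$, we have $\log(N/n_2)\le R+\log n_1\le R^C\e^{t/\beta}$. Let $E$ be a set of such integers, and let $N_1,N_2$ be the sets of their factors $n_1,n_2$. Subadditivity over $n_2$, with \eqref{cap} and \eqref{sieve}, gives
\begin{equation}\label{split}
\cp(E)\le N\g(N_1)\h(N_2)\le R^C\frac{N\e^{t/\beta}}{\log N}\g(N_1)\h(N_2^-).
\end{equation}
Let $W$ be the set of integers composed of exactly $k$ distinct primes with dates in an interval of length $\tau$. We shall only need the intervals $[0,t]$ and $]t,T]$, with $\tau\asymp R^H$ and $k-\tau\ll R\sqrt\tau$. The proof of \eqref{primes} applies to them. Use the weight $1/n$ on the squarefree elements of $W$, both in the definition of $\g$ and in \eqref{test}. By \eqref{tilt} and \eqref{stir},
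\begin{equation}\label{ratio}
\frac{\g(W)}{\h(W)}=\frac{R^{O(1)}}{\Gamma_\tau(k,k)}=\e^{-\tau/\beta+O(R^2)}\rho^{k-\tau},\qquad\h(W^-)\le R^C\h(W).
\end{equation}

Suppose that $R=J+1$, or that $R\le J$ and $t=t_R$. By Lemma \ref{upper}, we may assume $\sigma(n)\le R$. Fix $k=\omega(n_1)$, so that $k-t\gg R^{H/2-1/4}$, and take the corresponding $W\supset N_1$. The elements of $WN_2^-$ have admissible types and satisfy $\sigma\le R+O(1)$. By \eqref{split}, \eqref{ratio} and \eqref{mass},
$$\cp(E)\le\e^{O(R^2)}\rho^{k-t}\frac N{\log N}\h(WN_2^-)\le\e^{O(R^2)}\rho^{k-t}Z_R.$$

Suppose next that $R\le J$ and $t=T-t_R$. Since $\A_R$ is $1$-rare, we may assume $\sigma(n)\ge-R$. Fix $k=\omega(n_2)$, so that $t_R-k\gg R^{H/2-1/4}$, and take $W\supset N_2$. The elements of $N_1W$ have admissible types and satisfy $\sigma\ge-R$. By \eqref{split}, \eqref{ratio} and Lemma \ref{upper},
$$\cp(E)\le\e^{O(R^2)}\rho^{t_R-k}N\g(N_1W)\le\e^{O(R^2)}\rho^{t_R-k}Z_R.$$
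In both cases, summation over $k$ gives an acceptable bound.
\end{proof}

We now fix $R$, and then an integer $M>R$. Put
\begin{align*}
\HH=\HH_M&:=\{n\in\A_R:\ n>N/M,\ |\sigma(n)|\le M,\ n\text{ has squarefull part}\le M\},\\
\G&:=\{n\in\HH:\ \textstyle\inf_{I_j}B(n,\cdot)\ge\kappa j^6\ \ (M<j\le J+1)\},
\end{align*}
where $\kappa\in[1,2]$ will be chosen later. Lemmas \ref{upper}--\ref{tight} and \eqref{rarecap} show that
\begin{equation}\label{outside}
\limsup_{N\to\infty}\cp([1,N]\sset\G)/Z\le C/R+O_R(M^{-c}).
\end{equation}
Constants may henceforth depend on $R$ and $M$. We have $|\HH|\ll Z$. The inequalities $k_I\ll\tau_I$ imply that the primes outside the right blocks of depth at most $j$ contribute $O(\e^{-j})$ to $\log n/\log N$, for $n\in\HH$ and $j\le J$. In particular,
\begin{equation}\label{friable}
\lim_{\eps\to0}\ \limsup_{N\to\infty}\ \max_{n\in\HH}\sum_{p^\nu\|n,\ p\le N^\eps}\frac{\log p^\nu}{\log N}=0.
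\end{equation}

For $n,n'\in\HH$, write $m:=n/(n,n')$ and $m':=n'/(n,n')$, so that $m\asymp m'$. For positive $t\in\{T,T-1,\dots\}$, let $K^{(t)}$ be the restriction of $K$ to the pairs with $t-1<\beta\log_2\max(3,m,m')\le t$.

\begin{lemma}\label{rows}
If $n\in\HH$ and $t$ lies in a block of depth $j$, then
$$\sum_{n'\in\HH}K^{(t)}(n,n')\le\rho^{B(n,t)}\e^{O(j^5)}.$$
Hence $K$ has bounded row sums on $\G$, and the pairs with $Q<\max(m,m')\le N^{1/Q}$ contribute to them an amount which tends to $0$, uniformly, as $Q\to\infty$.
\end{lemma}

\begin{proof}
We have $K(n,n')\ll1/m'$. Apply \eqref{sieve} to the sum over $m'$, for each $m$; this step is trivial for bounded $m$. The row sum is then
\begin{equation}\label{row}
\ll\e^{-t/\beta}\sum_{n''}\frac{(n,n'')}{n''}.
\end{equation}
Here $n''$ runs over a set of integers of the form $n'$ or $n'/p$, which agree with $n$ at all primes of date exceeding $t$.

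Let $t\le T/2$. Then $z_I(x(n')-x(n))$ is $\ll\ang I$ up to the block containing $t$. It vanishes for the later blocks, except for the central one, where its modulus is $|\omega(n')-\omega(n)|/\sqrt{\tau_I}$. Since $\sigma(n')-\sigma(n)\ll1$, Lemma \ref{grad} gives $\omega(n')-\omega(n)\ll j^5$. We may thus insert the factor $y^{\omega(n'')-\omega(n)}\e^{O(j^5)}$ in \eqref{row} and complete the sum to an Euler product. The result is at most
$$\e^{O(j^5)}\e^{(y-1)t/\beta}(1+1/y)^{\omega(n,t)}=\e^{O(j^5)}\rho^{B(n,t)}.$$

Let $t>T/2$, and fix the type $k''$ of $n''$. It is admissible, and $\sigma(k'')\ll1$. The blocks before that of $t$ contribute $\ll\prod\Gamma_{\tau_I}(k_I,k''_I)$. For each of the other $O(j)$ blocks, we weight every prime factor by $y$, multiply by $y^{-k_I''}$ and complete the Euler product. We compare with the first expression for $\Gamma_{\tau_I}(k_I,k_I'')$ in \eqref{tilt}, where $q_{\tau_I}\ge\e^{-O(j^2)}$. The type $k''$ thus contributes to the sum in \eqref{row} at most
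$$\e^{O(j^3)}\rho^{\omega(n)-\omega(n,t)}\e^{-y(T-t)/\beta}\Gamma(k,k'').$$
By \eqref{gauss} and the definition of $Y$, we have $\Gamma(k,k'')\asymp\e^{\sigma(k)+(1+s)\sigma(k'')}\Pi(x,\square_{x''})\log N$. Each $x''$ occurs for $O(1)$ types, so $\sum_{k''}\Gamma(k,k'')\ll\log N$. The stated bound follows from \eqref{ident}.

Finally, a block of depth $j$ contains $O(j^H)$ values of $t$, and on $\G$ we have $B(n,t)\ge j^6$ for $j>M$, while $B(n,t)\ll1$ for $j\le M$.
\end{proof}

\subsection{Passage to the limit}
The \emph{profile} $\varpi(n)$ of $n\in\HH$ consists of $n/N$, $\sigma(n)$, the exponents of all primes in $n$, and, for each $j\ge R$, the ordered list of the numbers $\log p/\log N$ for $p\mid n$ in the right block of depth $j$. The list is empty if $j>J$, and has length $O(j^H)$. Profiles lie in a compact metrizable product space $\Omega$ independent of $N$, in which lists of different lengths belong to different components.

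For fixed $j$, the numbers $t_j$, $\varsigma_j$ and the resulting thresholds in \eqref{allowed} are convergent algebraic functions of $T$, hence eventually monotone. So the set of primes in a left block of given depth, and the conditions imposed on the $k_I$ at a given depth, are eventually independent of $N$.

A function $c$ on $\HH$, bounded uniformly in $N$, is \emph{regular} if, for each $\eps>0$, there is an $r\in C(\Omega)$ such that $\sum_{n\in\HH}|c(n)-r(\varpi(n))|\le\eps Z$ for large $N$. A continuous function of finitely many regular functions is regular. We extend $c$ by $0$ outside $\HH$.

For fixed $\eps>0$, let $K^+$ be the restriction of $K$ to the pairs $n,n'\in\HH$ such that some prime exceeding $N^\eps$ divides $n'$ but not $n$. By Lemma \ref{rows}, its row and column sums are bounded.

\begin{lemma}\label{reg}
Let $c$ be regular.

{\rm(i)} The quantity $Z^{-1}\sum_{n\in\HH}c(n)$ converges. Under the limit measure on $\Omega$, the components $\sigma$ and $n/N$ have densities, and $\sigma$ is independent of the other components. Moreover $|\HH_2|\gg Z$.

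{\rm(ii)} The function $K^+c(n):=\sum_{n'}K^+(n,n')c(n')$ is regular.

{\rm(iii)} For fixed $m,m'$, the function $n\mapsto c(nm'/m)$ is regular.
\end{lemma}

\begin{proof}
The operations involved are bounded in $\ell^1$. By the Stone--Weierstrass theorem, we may assume that $c(n)=r_1(\sigma(n))r_2(\varpi(n))$, where $r_1,r_2$ are continuous and $r_2$ does not involve $\sigma$. By Lemma \ref{grad}, the condition $|S|\le J^6$ follows from \eqref{allowed} and $|\sigma|\le M$.

\emph{Summation within a type.} Let $n\in\HH$ have type $k$, and let $k'$ satisfy these two conditions. Summing over the $n'\in\HH$ of type $k'$, we claim that, uniformly,
\begin{equation}\label{theta}
\begin{aligned}
\sum_{n'}K^+(n,n')r_2(\varpi(n'))&=\frac{\Gamma(k,k')}{\log N}\{\Theta(\varpi(n),k')+o(1)\},\\
\sum_{n'}r_2(\varpi(n'))&=\frac{N\Gamma(0,k')}{\log N}\{\Theta_0(k')+o(1)\}.
\end{aligned}
\end{equation}
Here $\Theta$ and $\Theta_0$ do not depend on $N$, and are continuous in the profile and in the sequence of non-central counts $k'_I$, for the product topology. By compactness and Tietze's theorem, it suffices to show that the normalized sums converge along any sequence $N\to\infty$ on which $\varpi(n)$ and each $k_I'$ converge.

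Write $n'=n''q$, where $q$ is the largest prime dividing $n'$ but not $n$. It lies in one of a bounded number of right blocks; fix this block. We have $K(n,n')=N^{-1}(n,n'')\psi(n/N,n'/N)$ with $\psi$ continuous. Put $\vartheta:=1-\log n''/\log N$. By the prime number theorem, the sum over $q$ equals
$$\frac{(n,n'')}{n''\log N}\Big\{\frac{\iota}{\vartheta}\int_{1/M}^1\psi(n/N,z)\,r_2\,\dd z+o(1)\Big\}.$$
Here $r_2$ is evaluated at the profile of size $z$ obtained by adjoining the point $\vartheta$ to the lists of $n''$. The factor $\iota$ is $1$ if $N^\vartheta$ lies in the chosen block and exceeds $N^\eps$ and every prime factor of $n''$ not dividing $n$; it is $0$ otherwise. When $\vartheta$ is within $O(1/\log N)$ of an end of this range, we only assert that the bracket is bounded.

The weights $(n,n'')/n''$ factor over the blocks, once those containing a prime $\le M$ are grouped together. As in \eqref{primes}, the blocks of depth exceeding a large $j$ have total weight $\{1+O(\e^{-j})\}\prod\Gamma_{\tau_I}(k_I,k_I')$. They change $\vartheta$ by $O(\e^{-j})$. On a left block of fixed depth, the weights are eventually constant. On a right block of fixed depth they converge weakly, by Mertens' theorem: one selects a subset of the list of $n$, and $i$ new points with measure $(1/i!)\prod\dd\vartheta_l/\vartheta_l$. After division by $\Gamma(k,k')$, the weights therefore converge to a finite product measure. Almost surely, infinitely many right blocks contain new points. So the contribution to $\vartheta$ of the blocks of depth exceeding $j$ has no atom, and is independent of the other blocks. The discontinuities of the bracket thus form a null set, and the sum converges.

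The second formula is proved in the same way, with $n=1$ and $\psi=1$. Indeed, by \eqref{friable}, every $n'\in\HH$ has a prime factor exceeding $N^\eps$ if $\eps$ is small. The argument applies to all $M\ge2$. For $r_2=1$ we have $\Theta_0\gg1$, as we see by placing $q$ in the last block, and the other primes of that block near its lower end. Hence, by \eqref{gauss}, for $x$ satisfying \eqref{allowed},
\begin{equation}\label{fibre}
|\{n\in\HH:x(n)=x\}|\asymp Z\mu(\square_x).
\end{equation}
By Lemma \ref{repel} and \eqref{conc}, these cells have total measure at least $\frac12$. So $|\HH_2|\gg Z$.

\emph{Summation over types.} Let $x,x'$ denote the lattice points whose cells contain $\xi,\xi'$. We restrict all functions of $(\xi,\xi')$ to the cells where \eqref{allowed} holds. The indicator of these cells is quasi-local, because the limit laws have no atoms and the conditions at large depth fail with small probability. The products $F_0,F_1$ converge uniformly, so they too are quasi-local. Next, we have
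$$\e^{v(\xi+\zeta)-v(\xi)}=\int\exp\big\{\varkappa\ang{\zeta,\xi'-\rho\xi}-\tfrac12\varkappa\rho\|\zeta\|^2\big\}\Pi(\xi,\dd\xi').$$
Let $\zeta=\zeta(\xi)$ satisfy $z_I(\zeta)\ll\tau_I^{-1/2}$ for all $I$, with $z_I(\zeta)$ quasi-local at each fixed depth. The exponent is a sum over $I$ of terms $\ll\tau_I^{-1/2}(1+|z_I(\xi)|+|z_I(\xi')|)$, and has bounded exponential moments by \eqref{conc}. So the integrand is quasi-local. By Lemmas \ref{quasi} and \ref{grad}, $v(\xi+\zeta)-v(\xi)$ is quasi-local and bounded. This applies in particular to $v(x)-v(\xi)$.

We also note that a bounded function of $x$ which is quasi-local in $\xi$ defines a regular function of $n$. Indeed, average an approximating $f(\xi)$ over $\square_x$. Up to $o(1)$, we obtain a fixed function of finitely many $k_I$. The error is controlled by \eqref{fibre}, since the density of $\mu$ varies by a bounded factor on each cell.

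Approximate $\Theta$ uniformly by sums of products $r_3(\varpi(n))r_4(x')$, where $r_4$ depends on finitely many $k'_I$. By \eqref{gauss}, for every $\xi\in\square_x$,
\begin{equation}\label{types}
\frac{\e^{-\sigma(k)}}{\log N}\sum_{k'}\Gamma(k,k')r_1(\sigma(k'))r_4(x')=\int F(\xi,\xi')\,\widetilde r\big(v(x')+\log Y-aT\big)\Pi(\xi,\dd\xi')+o(1),
\end{equation}
where
$$F:=F_1\,r_4(x')\e^{v(\xi)-v(x)+(1+s)\{v(\xi')-v(x')\}},\qquad
\widetilde r(u):=\sum_{\sigma\in u+a\mathbb Z,\ |\sigma|\le M}r_1(\sigma)\e^{(1+s)\sigma}.$$
The function $F$ is bounded and quasi-local. The function $\widetilde r$ is periodic and Riemann integrable, so it lies between two trigonometric polynomials with arbitrarily close means. Since $v(x')-v(\xi')$ is quasi-local, Lemma \ref{quasi} shows that every non-zero frequency contributes $o(1)$ in $L^1(\mu)$. The right-hand side of \eqref{types} is therefore a constant multiple of $\Pi F(\xi)$, up to $o(1)$ in $L^1(\mu)$. So it is quasi-local, and (ii) follows from the preceding paragraph.

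The same argument, with the first line of \eqref{gauss} and the second line of \eqref{theta}, gives
$$\frac1{Z_R}\sum_{n\in\HH}c(n)=\frac1a\int_{-M}^Mr_1(\sigma)\e^{s\sigma}\dd\sigma\cdot\mu\big(F_0\Theta_0\,\e^{s\{v(\xi)-v(x)\}}\big)+o(1).$$
This converges and exhibits the law of $\sigma$. The density of $n/N$ comes from the integral over $z$. We have proved (i).

\emph{Dilations.} Let $n':=nm'/m$, and fix the exponents in $n$ of the primes dividing $mm'$, in such a way that $n'$ is an integer. This determines $\zeta:=x(n')-x(n)$, and $z_I(\zeta)\ll\tau_I^{-1/2}$. By the above, $\sigma(n')-\sigma(n)$ is regular, with approximants not involving $\sigma$. The profile of $n'$ is a continuous function of this difference and of $\varpi(n)$. It remains to check that the indicator of $n'\in\HH$ is regular. The conditions on the squarefull part, and those of \eqref{allowed} at bounded depth, involve finitely many discrete data. Those at large depth fail for a small proportion of $n$, by Lemma \ref{rare}(ii),(iii). By (i), the conditions on $n'/N$ and $\sigma(n')$ have boundaries of limit measure zero.
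\end{proof}

For fixed $j>M$, the quantity $\inf_{I_j}B(n,\cdot)$ is a continuous function of $\varpi(n)$, up to $o(1)$. Choose $\kappa\in[1,2]$ such that $\kappa j^6$ is never an atom of its limit law. Then $\1_\G$ is regular, by Lemma \ref{rare}(iii). The same lemma and the bound $|\HH_2|\gg Z$ show that $|\G|\gg Z$ when $M$ is large in terms of $R$.

\subsection{Completion of the proof}
For a closed set $D\subset[0,1]$ containing $0$, put
$$\Psi_D(E):=\max_{\bfc\in D^E}\{2\|\bfc\|_1-K(\bfc)\}.$$
A maximizer of $2\|\bfc\|_1-K(\bfc)$ over all $\bfc\ge0$ satisfies $c_n\le K\bfc(n)=1$ on its support. Therefore
\begin{equation}\label{psi}
\cp([1,N])=\Psi_{[0,1]}([1,N]),\qquad\max_{E\subset[1,N]}\frac{|E|^2}{K(\1_E)}=\max_{0\le t\le1}\Psi_{\{0,t\}}([1,N]).
\end{equation}
We must show that both quantities, divided by $Z$, have finite positive limits. They are at least $|\G|^2/K(\1_\G)\gg Z$, by Lemma \ref{rows}. Since $K$ has non-negative entries,
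$$0\le\Psi_D([1,N])-\Psi_D(\G)\le\cp([1,N]\sset\G).$$
Rounding the weights down to multiples of $1/i$ lowers the objective on $\G$ by at most $2|\G|/i$. In view of \eqref{outside}, it remains to prove that $\Psi_D(\G)/Z$ converges when $D$ is finite.

Let $Q$ be large. Split $\G$ into \emph{classes}, two integers being in the same class if their ratio only involves primes $\le Q$. Let $K^\flat$ be the restriction of $K$ to pairs in the same class, and put $K^\sharp:=K-K^\flat$. Let $\mathcal S$ be the finite set of integers with prime factors $\le Q$ and squarefull part $\le M$. Each class is a dilate of a subset of $\mathcal S$ by an integer free of primes $\le Q$. So, by Lemma \ref{reg}(iii), $K^\flat$ preserves regularity on $\G$.

If the parameter of $K^+$ is small in terms of $Q$, then \eqref{friable} shows that $K-K^\flat-K^+$ is supported on pairs with $Q<\max(m,m')\le N^{1/Q}$. Letting $Q\to\infty$, we deduce from Lemmas \ref{rows} and \ref{reg}(ii) that $K$ preserves regularity on $\G$. So does $K^\sharp$, for every $Q$.

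The kernel
$$\frac{K(n,n')}{(n,n')}\sum_{d|(n,n'),\ d\le N^{1-1/Q}}\varphi(d)$$
is positive semi-definite, and its entries lie between $0$ and those of $K$. They are $o(1)$ within a class, and equal to those of $K$ when $\max(m,m')>N^{1/Q}$. Given $\eps>0$, Lemma \ref{rows} thus provides a $Q$ such that $K^\sharp(\bfc)\ge-\eps\|\bfc\|_2^2$ for all real $\bfc$ on $\G$ and large $N$.

For each class $\mathcal C$, let $\nu_{\mathcal C}$ be a probability vector on $D^{\mathcal S}$, carried by the weights vanishing outside the subset attached to $\mathcal C$. Draw $\bfc$ independently on the classes according to $\nu=(\nu_{\mathcal C})$, and let $\bar\bfc$ be its mean. The expected value of the objective is
$$\Xi(\nu):=\sum_{\mathcal C}\int\{2\|\bfc\|_1-K(\bfc)\}\,\dd\nu_{\mathcal C}-K^\sharp(\bar\bfc),$$
so that $\Psi_D(\G)=\max_\nu\Xi(\nu)$. Put $\Xi_\eps:=\Xi-\eps\|\bar\bfc\|_2^2-\eps\|\nu\|_2^2$. It differs from $\Xi$ by at most $2\eps|\G|$. The Hessian of $-\Xi_\eps$ lies between $2\eps$ and a constant $C$ independent of $N$.

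Consider the map which sends $\nu$ to the Euclidean projection of $\nu+C^{-1}\nabla\Xi_\eps(\nu)$ on our product of simplices. It is a contraction of ratio $1-2\eps/C$, and its fixed point maximizes $\Xi_\eps$. The diameter of the domain and the norm of the gradient are $\ll\sqrt{|\G|}$. Starting from $\bfc=0$, a number of iterations independent of $N$ therefore produces a $\nu^*$ with
$$|\Xi_\eps(\nu^*)-\Psi_D(\G)|\le3\eps|\G|.$$
At each step, the new $\nu_{\mathcal C}$ is a fixed continuous function of the old one, of the subset of $\mathcal S$ attached to $\mathcal C$, and of the values of $K^\sharp\bar\bfc$ on $\mathcal C$. By induction and Lemma \ref{reg}(iii), its coordinates are regular functions of $n\in\mathcal C$, and $\bar\bfc$ is regular. Sharing the contribution of each class equally among its elements, we can write $\Xi_\eps(\nu^*)$ as the sum of a regular function. By Lemma \ref{reg}(i), $\Xi_\eps(\nu^*)/Z$ converges. As $|\G|\ll Z$ and $\eps$ is arbitrary, $\Psi_D(\G)/Z$ converges. By \eqref{psi}, both theorems follow.\qed

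\section{Proof of Theorem \ref{expo}}
By Lemmas \ref{comp} and \ref{repel}, $\Z(\{X\ge0\text{ on }[u_{R_0},u_{-R_0}]\})\asymp\Z(A_{R_0})$. So the first assertion follows from Lemma \ref{limit}. The formula for $\gamma$ was obtained in Section 3. It remains to bound $\lambda$.

Let $A:=\{X\ge0\text{ on }[0,\ell]\}$. Recall that a standard stationary Ornstein--Uhlenbeck process, in any dimension, stays in a convex domain during time $\ell$ with probability $\e^{-\nu\ell+o(\ell)}$. Here $\nu$ is the lowest Dirichlet eigenvalue of $-\Delta+x\cdot\nabla$; see \cite{Br,Sp} for the boundaries used below. For $]k,\infty[$, call it $\nu(k)$. The eigenfunctions $x$ and $x^2-1$ give $\nu(0)=1$ and $\nu(1)=2$.

The condition $X,X'\in A$ confines a planar process to a wedge of angle $\phi:=\arccos(-\rho)$. The positive harmonic function of degree $\pi/\phi$ on this wedge gives the eigenvalue $\pi/\phi$. Choosing $F$ proportional to $\1_A$, we get $\Z(A)\ge\PP(A)^{1+s}\PP(X,X'\in A)^{-s/2}$, and so
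$$\lambda\le1+s-s\pi/2\phi<1.3473.$$

In the other direction, let $h$ be the constant function $k/s\rho$ on $[0,\ell]$. In the continuous limit of \eqref{norm}, we have $\|h\|^2=(1+\frac12\ell)(k/s\rho)^2$. Apply \eqref{dual} with $G=\exp\{\ang{h,X}-\frac12(1+\rho)\|h\|^2\}$. The Cameron--Martin formula gives
$$\Z(A)\le\exp\{\tfrac12s\rho(1+\rho+s\rho)\|h\|^2\}\,\PP(X\ge k\text{ on }[0,\ell]),$$
whence $\lambda\ge\nu(k)-0.7508k^2$. The function $\nu$ is convex by Pr\'ekopa's theorem. Hadamard's variational formula gives
$$\nu'(1)=4\e^{-1/2}\Big/\int_1^\infty(x^2-1)^2\e^{-x^2/2}\dd x<1.208.$$
Taking $k=\frac45$, we find $\lambda\ge2-0.2416-0.4806>1.277$. The stated bounds for $\gamma$ follow.\qed

\section{Concluding remarks}
We have only used the homogeneity and the bounds for $K$ recorded in Section 3.1, and the fact that $K(m,n)/(m,n)$ extends to a continuous positive semi-definite kernel. So Theorems \ref{main} and \ref{sets} also hold for $(m,n)/\max(m,n)$. Theorem \ref{main} shows in particular that the ratio $\T_N/\V_N$, discussed in the final remark of \cite[\S2]{BMT}, converges.

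We do not obtain closed expressions for $\gamma$ or for the constants $C_i$, and our compactness arguments give no rate of convergence.

\end{document}
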